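\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Mopt}{M^{opt}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof for Semi-Streaming Maximization Under\\
$b$-Matching, Matroid, and Matchoid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Sellier gave a one-pass $2+\eps$ approximation for maximum weight
$b$-matching. They extended it to submodular functions and to hypergraphs with
an extra matroid or matchoid constraint. We derive all these results, with
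their memory bounds, from one short lemma about deleting the stored elements in
reverse order. The only tool needed for the lemma is the submodularity of the
weighted rank function of a matroid.

The proof applies to every $p$-matchoid. It gives the ratios $p+\eps$,
$p+2\sqrt p+1$, and $p+2\sqrt{p+1}+2$ for linear, monotone submodular, and
non-monotone submodular functions. It also proves the conjecture of Garg,
Jordan, and Svensson on the intersection of more than two matroids.
\end{abstract}

\section{Introduction}

In a multigraph or hypergraph $G=(V,E)$ with integer capacities $b_v$, a set of
edges is a \emph{$b$-matching} if it uses each vertex $v$ at most $b_v$ times.
We look for a $b$-matching that maximizes a function $f:2^E\to\mathbb R_+$. The
function is either \emph{linear}, $f(X)=w(X)=\sum_{e\in X}w(e)$ with $w\ge0$,
or more generally \emph{submodular}: the marginal value
$f(e\mid X)=f(X+e)-f(X)$ does not increase as $X\subseteq E-e$ grows. It is
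\emph{monotone} if no marginal value is negative. In the semi-streaming model,
the edges are read once, in an order fixed by an adversary, and the memory
should be not much larger than a solution.

It is convenient to work with a more general constraint. A \emph{$p$-matchoid}
on $E$ is a family of matroids $\mathcal M_i$ on ground sets $E_i\subseteq E$,
where each element lies in at least one and at most $p$ of the $E_i$. A set $M$
is \emph{feasible} if $M\cap E_i$ is independent in $\mathcal M_i$ for every
$i$. The $b$-matchings of a $k$-uniform hypergraph form a $k$-matchoid: take,
for each vertex $v$, the uniform matroid with bound $b_v$ on the edges at $v$.

We write $\Mopt$ for an optimal solution and $r$ for the largest size of a
feasible set. Loops of the matroids are discarded on arrival, so we assume
there are none. The matroids and $f$ are accessed through oracles. We measure
memory in stored elements, each of which carries $O(p)$ numbers.

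\subsection{Our Contribution}

We begin with linear functions. Paz and Schwartzman~\cite{PS} obtained the
ratio $2+\eps$ for matchings, and Ghaffari and Wajc~\cite{GW} simplified the
analysis and reduced the memory. For $b$-matchings, Levin and Wajc~\cite{LW}
obtained $3+\eps$, and Huang and Sellier~\cite{HS} reached $2+\eps$. Garg,
Jordan, and Svensson~\cite{GJS} obtained $2+\eps$ for the intersection of two
matroids. We give one short proof that covers all these constraints.

\begin{theorem}\label{thm:linear}
Let $0<\eps\le 1/4$. To maximize a linear function under a $p$-matchoid
constraint, there are deterministic one-pass algorithms with the following
guarantees.
\begin{enumerate}
\item[(i)] Ratio $(1+\eps)p$, storing $O(r\log_{1+\eps}(W/\eps))$ elements,
where $W$ is the largest ratio of two non-zero weights.
\item[(ii)] Ratio $(1+6\eps)p$, storing $O(r\log_{1+\eps}(1/\eps)+B)$ elements,
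where $B$ is any known upper bound on $\sum_i\rank(\mathcal M_i)$.
\end{enumerate}
\end{theorem}

Part (i) is proved in Section~\ref{sec:weight} and part (ii) in
Appendix~\ref{app:memory}. For $b$-matchings we have $p=2$, $B=\sum_v b_v$, and
$r=|M_{max}|$, the largest size of a $b$-matching. After rescaling $\eps$, this
is Theorem~1 of~\cite{HS}, with both of its memory bounds.

We turn to submodular functions. For $p$-matchoids, Chekuri, Gupta, and
Quanrud~\cite{CGQ} obtained the ratio $4p$ in the monotone case, and Feldman,
Karbasi, and Kazemi~\cite{FKK} obtained $2p+2\sqrt{p(p+1)}+1$ in general.
Better ratios for special matchoids appear in~\cite{LW,GJS,HS}.

\begin{theorem}\label{thm:submod}
Let $\eps>0$. To maximize a non-negative submodular function under a
$p$-matchoid constraint, there are one-pass algorithms with ratios
\[
(1+\eps)\Bigl(p+\frac1\eps\Bigr)
\qquad\text{and}\qquad
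\Bigl(1+\frac1{\eps p}\Bigr)(1+p+\eps p).
\]
The first is deterministic and requires monotonicity. The second holds in
expectation without it. Both store at most
$2(1+1/\eps)\,r\,\lceil\log_2((1+1/\eps)W)\rceil$ elements, where $W$ is the
largest quotient $f(e\mid Y)/f(e'\mid X)$ with $X\subseteq Y$ and
$f(e'\mid X)>0$. The best choices of $\eps$ give the ratios $p+2\sqrt p+1$ and
$p+2\sqrt{p+1}+2$.
\end{theorem}

This is proved in Section~\ref{sec:submod}, with the memory bound in
Appendix~\ref{app:submod}. All our algorithms run in polynomial time.

\paragraph{Comparison with earlier work.}
The four main theorems of~\cite{HS} are the following special cases, in which
the hypergraphs are $k$-uniform.
\begin{center}\small
\begin{tabular}{@{}llcccc@{}}
\toprule
In \cite{HS} & Constraint & $p$ & Linear & Monotone & Non-monotone\\
\midrule
Thms.\ 1, 2 & graph & $2$ & $2+\eps$ & $3+2\sqrt2$ & $4+2\sqrt3$\\
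Thm.\ 3 & hypergraph, matroid $\mathcal M$ & $k+1$ & $k+1+\eps$
 & $k+2\sqrt{k+1}+2$ & $k+2\sqrt{k+2}+3$\\
Thm.\ 4 & hypergraph, $k'$-matchoid & $k+k'$ & $p+\eps$
 & $2p+2$ & $2p+3+1/p$\\
\bottomrule
\end{tabular}
\end{center}
The memory bounds carry over because $r\le|M_{max}|$ in every row, and also
$r\le\rank(\mathcal M)$ in the second.\footnote{The introduction of~\cite{HS}
prints the monotone ratio of the second row as $k+2\sqrt{k+1}+1$. Its abstract
and the theorem proved in its Section~4 both have $k+2\sqrt{k+1}+2$, which is
what we prove.} The submodular ratios in the last row use $\eps=1$, so the
memory is $O(r\log 2W)$. They improve on the ratio
$\frac83k+\frac{64}9k'+O(1)$ of~\cite{HS}.

For submodular $b$-matching in simple graphs, Hajiaghayi, Mittal, Monemizadeh,
and Yang~\cite{HMMY} recently obtained the better ratios $3.916$ and $4.727$.
Their algorithms are randomized and much more involved, and we do not recover
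those ratios.

\subsection{Our Technique}

The streaming phase is not new. It is the local-ratio algorithm of~\cite{PS},
in the form given for matroids in~\cite{GJS}. Each stored element receives a
\emph{gain}, and the total gain is about a $1/p$ fraction of the optimum or
more. Our proof of this fact (Lemma~\ref{lem:upper}) follows~\cite{GJS}, as
does the use of weighted rank functions and their telescoping sums.

The difficulty is to find a feasible set whose weight is at least the total
gain. In~\cite{HS} this is done with a system of queues for $b$-matchings and
with an exchange procedure for one extra matroid. Matchoids need a third
method, which loses a constant factor and imports a bound from~\cite{CGQ}.
In~\cite{GJS} it is done with Fleiner's theorem on matroid
kernels~\cite{Fleiner}, which does not extend to three matroids.

We use a single rule instead. \emph{Scan the stored elements from latest to
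earliest, and delete an element if some matroid loses no weight without it.}
Two telescoping sums show that this works (Lemma~\ref{lem:delete}). The lemma
applies to every subset of the stored elements, and so it also yields the
memory bounds. The counting by saturated vertices and the chains of evictions
in~\cite{HS} are then unnecessary. On ordinary matchings, the rule is the
reverse greedy algorithm of~\cite{PS}.

For submodular functions we follow Levin and Wajc~\cite{LW}. Marginal values
serve as weights, as in~\cite{CK}, and subsampling handles non-monotone
functions, as in~\cite{FKK}.

\section{Maximum Weight Under a Matchoid Constraint}\label{sec:weight}

\subsection{Description of the Algorithm}

We first recall a standard fact. Take a loopless matroid with weights $y\ge0$.
Let $F(X)$ be the largest weight of an independent subset of $X$, and let
$X^{\ge\theta}=\{x\in X:y(x)\ge\theta\}$. The \emph{threshold} of $e\notin X$
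with respect to $X$ is
\[
\tau(e,X)=\max\bigl(\{0\}\cup\{\theta: e\in\spn(X^{\ge\theta})\}\bigr).
\]
It does not depend on $y(e)$.

\begin{proposition}\label{prop:rank}
We have $F(e\mid X)=\max\{0,\,y(e)-\tau(e,X)\}$. In particular, $F$ is monotone
and submodular.
\end{proposition}

\begin{proof}
The greedy algorithm is optimal for matroids, and its output contains a basis
of each $X^{\ge\theta}$. Hence
$F(X)=\int_0^\infty\rank(X^{\ge\theta})\,d\theta$. Adding $e$ raises the
integrand by one when $\tau(e,X)<\theta\le y(e)$, and leaves it unchanged
otherwise. Finally, $\tau(e,X)$ can only increase as $X$ grows.
\end{proof}

Algorithm~\ref{alg:stream} builds a set $S$ of stored elements. It gives each
element $e$ a gain $g(e)$ and, for each $i$ with $e\in E_i$, a \emph{reduced
weight} $w_i(e)$. For discarded elements these numbers serve only in the
analysis.

\begin{algorithm}[ht]
\caption{Streaming phase}\label{alg:stream}
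\begin{algorithmic}[1]
\State $S\gets\emptyset$
\For{each element $e$ of the stream}
  \For{each $i$ with $e\in E_i$}
    \State $w_i^*(e)\gets\tau(e,S\cap E_i)$, computed in $\mathcal M_i$ with
    the weights $w_i$
  \EndFor
  \State $w^*(e)\gets\sum_{i:\,e\in E_i}w_i^*(e)$ and $g(e)\gets0$
  \If{$w(e)>(1+\eps)\,w^*(e)$}
    \State $g(e)\gets w(e)-w^*(e)$ and $S\gets S+e$
  \EndIf
  \State $w_i(e)\gets w_i^*(e)+g(e)$ for each $i$ with $e\in E_i$
\EndFor
\end{algorithmic}
\end{algorithm}

Let $F_i(X)$ be the largest $w_i$-weight of a subset of $X\cap E_i$ that is
independent in $\mathcal M_i$. The output is obtained by running
Algorithm~\ref{alg:delete} on $X=S$.

\begin{algorithm}[ht]
\caption{Deletion phase, on a set $X\subseteq S$}\label{alg:delete}
\begin{algorithmic}[1]
\State $Y\gets X$
\For{$e\in X$, from latest to earliest}
  \If{$F_i(e\mid Y-e)=0$ for some $i$ with $e\in E_i$}
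    \State $Y\gets Y-e$
  \EndIf
\EndFor
\State \Return $M=Y$
\end{algorithmic}
\end{algorithm}

For $b$-matchings, both phases are elementary. The threshold $w_v^*(e)$ is the
$b_v$-th largest value of $w_v$ on the stored edges at $v$, or $0$ if there are
fewer than $b_v$ of them. An edge $e$ is deleted if, at one of its endpoints
$v$, at least $b_v$ other edges of $Y$ have reduced weight at least $w_v(e)$.

\subsection{Analysis for Linear Function Maximization}

From now on $S$ is the final stored set, and $X_{<e}$ denotes the elements of
$X$ that arrive before $e$. Proposition~\ref{prop:rank} and the storage test
give
\begin{align}
F_i(e\mid S_{<e})&=g(e) &&\text{for } e\in E_i,\label{eq:gain}\\
w(e)=w^*(e)+g(e)&\le(1+1/\eps)\,g(e) &&\text{for } e\in S.\label{eq:weight}
\end{align}

\begin{lemma}\label{lem:upper}
It holds that $w^*(\Mopt)\le p\cdot g(S\setminus\Mopt)$.
\end{lemma}

\begin{proof}
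For each $i$, the feasibility of $\Mopt$, submodularity, and~\eqref{eq:gain}
give
\[
w_i(\Mopt\cap E_i)\le F_i(E)=\sum_{e\in E_i}F_i(e\mid E_{<e})
\le\sum_{e\in E_i}F_i(e\mid S_{<e})=g(S\cap E_i).
\]
Subtracting $g(\Mopt\cap E_i)$ leaves
$w_i^*(\Mopt\cap E_i)\le g((S\setminus\Mopt)\cap E_i)$. Now sum over $i$.
\end{proof}

The next lemma is the main step. Its proof shows that, in each matroid, the
thresholds of the surviving elements pay for the gains of the elements that
this matroid deletes.

\begin{lemma}\label{lem:delete}
For every $X\subseteq S$, Algorithm~\ref{alg:delete} returns a feasible set
$M\subseteq X$ with $w(M)\ge g(X)$.
\end{lemma}

\begin{proof}
Let $e\in M\cap E_i$. Since $e$ survived and $Y$ only shrinks, submodularity
gives $F_i(e\mid M-e)>0$. So a maximum weight independent subset of $M\cap E_i$
must contain every such $e$. Thus $M$ is feasible, and
$F_i(M)=w_i(M\cap E_i)$.

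Assign each deleted element to one index $i$ that caused its deletion, and let
$D_i$ be the set assigned to $i$. Fix $i$. For $e\in X\cap E_i$, put
\[
a(e)=F_i(e\mid X_{<e})\ge F_i(e\mid S_{<e})=g(e).
\]
Initially $F_i(Y)=F_i(X)=a(X\cap E_i)$. When an element $e\in E_i$ is deleted,
$Y$ still contains $X_{<e}$, so $F_i(Y)$ drops by at most $a(e)$. It does not
drop at all if $e\in D_i$, or if the deleted element is outside $E_i$. At the
end we therefore have
\[
w_i(M\cap E_i)=F_i(M)\ge a(M\cap E_i)+a(D_i)\ge g(M\cap E_i)+g(D_i).
\]
As $w_i=w_i^*+g$, this says $w_i^*(M\cap E_i)\ge g(D_i)$. Summing over $i$
gives $w^*(M)\ge g(X\setminus M)$, and so $w(M)=w^*(M)+g(M)\ge g(X)$.
\end{proof}

The same lemma controls the memory. Let $K=(1+1/\eps)\,r$.

\begin{lemma}\label{lem:small}
For every $\theta>0$, the elements of $S$ with gain at most $\theta$ have total
gain at most $K\theta$. In particular, at most $2K$ elements of $S$ have gain
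in $[\theta/2,\theta]$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:delete} to $X=\{e\in S:g(e)\le\theta\}$. The resulting set
$M$ has at most $r$ elements, each of weight at most $(1+1/\eps)\theta$
by~\eqref{eq:weight}. Hence $g(X)\le w(M)\le K\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(i)]
Every element, stored or not, satisfies $w(e)\le(1+\eps)w^*(e)+g(e)$. By
Lemma~\ref{lem:upper},
\begin{equation}\label{eq:opt}
w(\Mopt)\le(1+\eps)p\cdot g(S\setminus\Mopt)+g(S\cap\Mopt)
\le(1+\eps)p\cdot g(S),
\end{equation}
and $g(S)\le w(M)$ by Lemma~\ref{lem:delete}. Stored elements have positive
weight, so by~\eqref{eq:weight} their gains differ by a factor of at most
$(1+1/\eps)W$. Lemma~\ref{lem:small} then gives
\[
|S|\le2K\bigl\lceil\log_2((1+1/\eps)W)\bigr\rceil
=O\bigl(r\log_{1+\eps}(W/\eps)\bigr).\qedhere
\]
\end{proof}

\begin{remark}
Lemmas~\ref{lem:upper} and~\ref{lem:delete} and inequality~\eqref{eq:opt} also
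hold for $\eps=0$. If moreover $E_i=E$ for $i=1,\dots,p$, then $S$ is the set
stored by the local-ratio algorithm of~\cite{GJS} for $p$ matroids. This set
therefore contains a $p$ approximation, as conjectured
in~\cite[Conjecture~23]{GJS}. The conjecture was proved in~\cite{GJS} for
$p=2$, and in~\cite{HS} when all matroids but one are partition matroids. We
know of no earlier proof of the general case.
\end{remark}

\section{Submodular Function Maximization}\label{sec:submod}

\subsection{Description of the Algorithm}

We make two changes to Algorithm~\ref{alg:stream}. First, the weight of an
arriving element is $w(e)=f(e\mid S_{<e})$. Second, an element that passes the
storage test is stored only with probability $q$, using a fresh coin. Otherwise
it is discarded and keeps the gain $0$. The output $M$ is again produced by
Algorithm~\ref{alg:delete} on $X=S$.

Statements~\eqref{eq:gain} and~\eqref{eq:weight} remain true for every outcome
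of the coins. So do Lemmas~\ref{lem:upper}, \ref{lem:delete},
and~\ref{lem:small}, whose proofs use nothing else about the storage test.

\subsection{Analysis for Monotone and Non-Monotone Functions}

Write $\alpha=1+\eps$. One inequality serves for both cases.

\begin{lemma}\label{lem:submod}
If $\frac1{1+\alpha p}\le q\le1$, then
$\EE[f(S\cup\Mopt)]\le\alpha(p+1/\eps)\,\EE[f(M)]$.
\end{lemma}

\begin{proof}
Fix $e$ and condition on the execution before $e$ arrives, which determines
$w(e)$ and $w^*(e)$. We claim that
\[
\EE\bigl[w(e)\mathbf 1_{e\notin S}\bigr]\le\alpha w^*(e)+\alpha p\,\EE[g(e)].
\]
If $e$ fails the test, this holds because $w(e)\le\alpha w^*(e)$. If $e$
passes, then $\EE[g(e)]=q\,(w(e)-w^*(e))$. Since $1-q\le\alpha pq$, the left
side is $(1-q)w(e)\le w^*(e)+\alpha pq\,(w(e)-w^*(e))$, which proves the claim.

Remove the conditioning, sum over $e\in\Mopt$, and apply
Lemma~\ref{lem:upper}:
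\[
\EE[w(\Mopt\setminus S)]
\le\alpha p\,\EE[g(S\setminus\Mopt)+g(S\cap\Mopt)]=\alpha p\,\EE[g(S)].
\]
Next, submodularity, \eqref{eq:weight}, and Lemma~\ref{lem:delete} give
\begin{align*}
f(S\cup\Mopt)&\le f(S)+w(\Mopt\setminus S),\\
f(S)&=f(\emptyset)+w(S)\le f(\emptyset)+(\alpha/\eps)\,g(S),\\
f(M)&\ge f(\emptyset)+w(M)\ge f(\emptyset)+g(S).
\end{align*}
Hence $\EE[f(S\cup\Mopt)]\le f(\emptyset)+\alpha(p+1/\eps)\,\EE[g(S)]$. The
lemma follows, as $f(\emptyset)\ge0$ and $\alpha(p+1/\eps)\ge1$.
\end{proof}

For non-monotone functions we need a standard sampling lemma, which is used in
the same way in~\cite{FKK,LW,HS}.

\begin{lemma}[{\cite[Lemma 2.2]{BFNS}}]\label{lem:sample}
Let $h:2^E\to\mathbb R_+$ be submodular. If a random set $R\subseteq E$
contains each element with probability at most $q$, with arbitrary
correlations, then $\EE[h(R)]\ge(1-q)\,h(\emptyset)$.
\end{lemma}

\begin{proof}[Proof of the ratios in Theorem~\ref{thm:submod}]
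If $f$ is monotone, take $q=1$. Then $f(\Mopt)\le f(S\cup\Mopt)$, and
Lemma~\ref{lem:submod} gives the ratio $(1+\eps)(p+1/\eps)$. For
$\eps=1/\sqrt p$ this is $p+2\sqrt p+1$.

In general, take $q=1/(1+\alpha p)$. Lemma~\ref{lem:sample}, applied to
$h(X)=f(X\cup\Mopt)$ and $R=S$, gives
$\EE[f(S\cup\Mopt)]\ge(1-q)f(\Mopt)$. By Lemma~\ref{lem:submod}, the ratio is
\[
\frac{\alpha(p+1/\eps)}{1-q}=\Bigl(1+\frac1{\eps p}\Bigr)(1+p+\eps p).
\]
For $\eps=\sqrt{p+1}/p$ this is $p+2\sqrt{p+1}+2$.
\end{proof}

\appendix

\section{Making the Memory Independent of $W$}\label{app:memory}

We prove Theorem~\ref{thm:linear}(ii). As in~\cite{GW,GJS,HS}, we forget
elements of small gain. Lemma~\ref{lem:small} lets us do so with one global
cutoff. Note that $B\ge r$.

We simulate Algorithm~\ref{alg:stream} without keeping all of $S$. We keep only
the running total $\Gamma=g(S)$, an independent set $T_i\subseteq S\cap E_i$
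for each matroid, and the set
\[
X=\{e\in S: g(e)>\eps^2\Gamma/B\}.
\]
Since $\Gamma$ never decreases, an element that leaves $X$ never has to return.
The output is that of Algorithm~\ref{alg:delete} on the final $X$.

The sets $T_i$ start empty. When $e\in E_i$ joins $S$, we replace $T_i$ by the
output of the greedy algorithm on $T_i+e$ with weights $w_i$. By induction,
$T_i^{\ge\theta}$ spans $(S\cap E_i)^{\ge\theta}$ for all $\theta$, so the
thresholds can be computed exactly from $T_i$. For $b$-matchings, this just
means keeping at each vertex $v$ the $b_v$ edges of largest reduced weight.

\emph{Memory.} The sets $T_i$ hold at most $B$ elements in total. At any time,
at most $B$ elements have gain above $\Gamma/B$. The other elements of $X$ have
gain in $(\eps^2\Gamma/B,\,\Gamma/B]$. By Lemma~\ref{lem:small}, there are at
most $2K\lceil2\log_2(1/\eps)\rceil=O(r\log_{1+\eps}(1/\eps))$ of them.

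\emph{Ratio.} At the end, Lemma~\ref{lem:small} gives
$g(S\setminus X)\le K\eps^2\Gamma/B\le2\eps\,g(S)$. By Lemma~\ref{lem:delete},
$w(M)\ge g(X)\ge(1-2\eps)\,g(S)$. Together with~\eqref{eq:opt}, this gives the
ratio $(1+\eps)p/(1-2\eps)$, which is at most $(1+6\eps)p$ for $\eps\le1/4$.
\qed

\section{Memory Bound for Submodular Functions}\label{app:submod}

If $W$ bounded the ratio of any two stored weights, the count in
Section~\ref{sec:weight} would apply as it stands. The definition in
Theorem~\ref{thm:submod}, taken from~\cite{HS}, only guarantees
$w(e)\le W\,w(x)$ when $x\in S$ arrives no later than $e\in S$. A rescaling
handles this weaker assumption.

For $e\in S$, let $\mu(e)>0$ be the least weight in $S_{<e}+e$. Divide the
numbers $w(e)$, $g(e)$, $w^*(e)$, $w_i^*(e)$, and $w_i(e)$ by $\mu(e)$. The new
weights lie in $[1,W]$, and both~\eqref{eq:weight} and the identity
$w_i=w_i^*+g$ are preserved.

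Every element of $S_{<e}$ has been divided by at least $\mu(e)$. Hence the
threshold of $e$ with respect to $S_{<e}\cap E_i$, under the new reduced
weights, is at most the new $w_i^*(e)$. By Proposition~\ref{prop:rank}, the new
numbers satisfy $F_i(e\mid S_{<e})\ge g(e)$ for $e\in S\cap E_i$.

The proofs of Lemmas~\ref{lem:delete} and~\ref{lem:small} use only this
direction of~\eqref{eq:gain}, so they apply to the new numbers. The new gains
lie between $1/(1+1/\eps)$ and $W$. Therefore
$|S|\le2K\lceil\log_2((1+1/\eps)W)\rceil$ for every outcome of the coins, which
completes the proof of Theorem~\ref{thm:submod}. \qed

\end{document}
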